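\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\d}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Fixed Points and the Homology of the Boolean Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ragnarsson and Tenner found a basis, indexed by derangements, for the mod $2$ homology of the boolean complex of a finite simple graph. We give a short, self-contained proof of their theorem by allowing fixed points. The resulting permutations index a basis of the whole top chain group, and a chain is a homological cycle exactly when its expansion involves only derangements. The proof needs neither the homotopy type of the complex nor the rank of its homology, and it works over any commutative ring.
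\end{abstract}

\maketitle

\section{Introduction}

In \cite{rt-homotopy}, Ragnarsson and Tenner studied the boolean complex $\Delta(G)$ of a finite simple graph $G$, whose cells are commutation classes of words without repeated letters. Using discrete Morse theory, they showed that it is homotopy equivalent to a wedge of top-dimensional spheres, and that the number $\beta(G)$ of spheres obeys a three-term recursion under deletion, contraction, and extraction of an edge. Jonsson and Welker \cite{jonsson-welker} proved independently that the complex is shellable. A complete graph gives Farmer's complex of injective words \cite{farmer}, for which $\beta(G)$ is a derangement number \cite{reiner-webb}.

In the sequel \cite{rt-homology}, Ragnarsson and Tenner used the same three operations to define a set $\D(G)$ of derangements, and attached a product of iterated brackets $\phi_G(w)$ to each $w\in\D(G)$. Their main theorem \cite[Theorem 5.2]{rt-homology} is that these products form a basis for the top homology of $\Delta(G)$ over $\F_2$. They prove linear independence by separating three families of cycles from one another. Spanning then follows from the count $|\D(G)|=\beta(G)$, and so rests on the main theorem of \cite{rt-homotopy}. We know of no other proof for general graphs.

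The purpose of this paper is to prove that result, Theorem~\ref{thm:main} below, directly from the definitions. We enlarge $\D(G)$ to a set $\P(G)$ of permutations that may have fixed points. Extraction then becomes the case of contraction in which the merged vertex is fixed, so the recursion has only two terms. A single short exact sequence shows that $\P(G)$ indexes a basis of \emph{all} top-dimensional chains. In this basis the boundary map can be read off: erasing a letter $v$ kills the basis elements whose permutations move $v$, and sends the others to distinct basis elements. Independence and spanning therefore come together, with no Morse matching, shelling, or dimension count.

Several ingredients have precedents, although we prove everything that we use. The exact sequence is a linear form of Stanley's deletion--contraction argument for acyclic orientations \cite{stanley}. The same comparison of cells is the starting point of the matching in \cite{rt-homotopy}, and both maps in the sequence appear, modulo $2$, in \cite{rt-homology}. Expanding in products of letters and commutators, and then setting a letter equal to $1$, is the classical way to find the proper polynomials of Specht \cite{specht}; see \cite[Section 4.3]{drensky}. For complete graphs, Miller and Wilson \cite[Section 2.3]{miller-wilson} give an integral homology basis made of products of graded Lie polynomials. For general graphs, related bracket bases occur in Lalonde's work on free partially commutative Lie algebras \cite{lalonde}. Our contribution is the observation that the recursion defining $\D(G)$, taken over all induced subgraphs at once, already produces a basis to which the classical argument applies.

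The proof occupies Sections~\ref{sec:background}--\ref{sec:basis}. Section~\ref{sec:examples}, on which it does not depend, gives an example and recovers two companion results.

\section{Background}\label{sec:background}

Throughout, $G$ is an \emph{ordered graph}: a finite simple graph whose vertex set $V$ is linearly ordered. We write $|G|=|V|$. The subgraph induced on $U\subseteq V$ is $G[U]$, with the inherited order, and $G\setminus v=G[V\setminus\{v\}]$. Coefficients lie in a fixed nonzero commutative ring $R$. The setting of \cite{rt-homology} is $R=\F_2$, where all signs may be ignored.

\subsection{Boolean complexes}
By a \emph{word} we mean a sequence of distinct vertices. It is \emph{full} if it uses all of $V$. Two words are \emph{equivalent in $G$} if one can be turned into the other by repeatedly swapping consecutive letters that are not adjacent in $G$. The \emph{boolean complex} $\Delta(G)$ has one simplex for each class of nonempty words. The vertices of that simplex are the letters of the word, and its faces are obtained by erasing letters.

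The following description of the classes is standard; see \cite{cartier-foata,jonsson-welker}.

\begin{lem}\label{lem:words}
Two full words are equivalent in $G$ if and only if every edge of $G$ has its endpoints in the same order in both.
\end{lem}

\begin{proof}
An allowed swap never reverses an edge. Conversely, if two different words satisfy the condition, then some two consecutive letters of the first occur in the opposite order in the second. These letters are not adjacent, and swapping them lowers the number of pairs on which the words disagree.
\end{proof}

\subsection{Homology of boolean complexes}
Let $C(G)$ be the free $R$-module on the classes of full words, and let $\d_v\colon C(G)\to C(G\setminus v)$ erase the letter $v$. When $V=\emptyset$, the module $C(G)$ is generated by the empty word.

Orient each simplex by the order of $V$. The augmented chain complex of $\Delta(G)$ has $C(G)$ in its top degree $|G|-1$, and $\bigoplus_{v}C(G\setminus v)$ one degree lower. The boundary map between them has components $\pm\d_v$, the sign depending only on the position of $v$ in $V$. Hence
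\begin{equation}\label{eq:homology}
\widetilde H_{|G|-1}(\Delta(G);R)=\bigcap_{v\in V}\ker \d_v .
\end{equation}
The distinction between reduced and unreduced homology matters here only when $|G|=1$.

\subsection{Edge operations and collapsing maps}
Let $e=\{s,t\}$ be an edge with $s<t$. The \emph{deletion} $G-e$ omits this edge. The \emph{contraction} $G/e$ is obtained from $G\setminus t$ by joining $s$ to all other neighbors of $t$, so the merged vertex keeps the name and position of $s$. The \emph{extraction} $G-[e]$ is $G[V\setminus\{s,t\}]$.

The \emph{collapsing map} $\pi\colon C(G)\to C(G-e)$ sends the class of a word in $G$ to its class in $G-e$. Below, $a,b,a',b'$ denote possibly empty words.

\begin{lem}\label{lem:exact}
The rule $\iota(asb)=astb-atsb$ defines a linear map $\iota$, and the sequence
\[
0\longrightarrow C(G/e)\xrightarrow{\ \iota\ }C(G)\xrightarrow{\ \pi\ }C(G-e)\longrightarrow 0
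\]
is exact.
\end{lem}

\begin{proof}
The map $\pi$ comes from a surjection on classes. By Lemma~\ref{lem:words}, a class is determined by its image and by the order of $s$ and $t$, so each fiber has one or two elements. Thus $\ker\pi$ has a basis consisting of one difference for each two-element fiber.

Every pair $\{astb,atsb\}$ is such a fiber. Conversely, words representing the two classes of a fiber are linked by swaps allowed in $G-e$. One of these swaps must exchange $s$ and $t$, so the fiber has the form $\{astb,atsb\}$.

Finally, $astb$ and $a'stb'$ are equivalent in $G-e$ if and only if $asb$ and $a'sb'$ are equivalent in $G/e$. Indeed, by Lemma~\ref{lem:words} both statements say that the edges of $G-[e]$ are ordered alike in the two words, and that $a$ and $a'$ contain the same vertices adjacent to $s$ or $t$. So $asb\mapsto\{astb,atsb\}$ is a well-defined bijection from the classes of full words of $G/e$ to the two-element fibers, and $\iota$ carries a basis of $C(G/e)$ bijectively to a basis of $\ker\pi$.
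\end{proof}

\section{From graphs to permutations}\label{sec:permutations}

We first recall the derangements of \cite[Section 3]{rt-homology}, and then add fixed points. If $w$ permutes a set containing $s$ but not $t$, let $w_{st}$ be the result of inserting $t$ immediately after $s$ in the cycle notation of $w$. If $w$ permutes a set containing neither, let $w\sqcup(st)$ be the result of adjoining the cycle $(st)$.

\begin{defn}\label{def:D}
If $V=\emptyset$, then $\D(G)$ consists of the empty permutation. Otherwise let $t$ be the largest vertex. If $t$ is isolated, then $\D(G)=\emptyset$. If not, let $s$ be the largest neighbor of $t$, call $e=\{s,t\}$ the \emph{maximal edge}, and put
\begin{equation}\label{eq:D}
\D(G)=\D(G-e)\cup\{w_{st}:w\in\D(G/e)\}\cup\{w\sqcup(st):w\in\D(G-[e])\}.
\end{equation}
\end{defn}

For two vertices joined by an edge this gives $\{(st)\}$, which \cite{rt-homology} takes as an initial condition in place of the empty graph. No step creates a fixed point, so $\D(G)$ consists of derangements of $V$.

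\begin{defn}\label{def:P}
Identify a permutation of a subset of $V$ with its extension that fixes all other vertices, and put
\[
\P(G)=\bigcup_{U\subseteq V}\D(G[U]).
\]
\end{defn}

An element of $\D(G[U])$ moves exactly the vertices in $U$. Consequently
\begin{equation}\label{eq:fixed}
\begin{aligned}
\P(G\setminus v)&=\{w\in\P(G): w(v)=v\},\\
\D(G)&=\{w\in\P(G): w\text{ fixes no vertex}\}.
\end{aligned}
\end{equation}
The advantage of $\P(G)$ is that extraction disappears from its recursion.

\begin{lem}\label{lem:recursion}
Let $t$ be the largest vertex of $G$. If $t$ is isolated, then $\P(G)=\P(G\setminus t)$. Otherwise, with $e=\{s,t\}$ the maximal edge,
\[
\P(G)=\P(G-e)\cup\{w_{st}:w\in\P(G/e)\}.
\]
\end{lem}

\begin{proof}
If $t$ is isolated, then $\D(G[U])=\emptyset$ whenever $t\in U$, which gives the first claim.

For the second, note that $G[U]=(G-e)[U]$ unless $U=W\cup\{s,t\}$ with $W\subseteq V\setminus\{s,t\}$. For such a set $U$, the maximal edge of $G[U]$ is $e$, and deletion, contraction, and extraction yield $(G-e)[U]$, $(G/e)[W\cup\{s\}]$, and $(G/e)[W]$. Moreover, $w\sqcup(st)$ is just $w_{st}$ once $s$ is regarded as a fixed point of $w$. Thus \eqref{eq:D} reads
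\[
\D(G[U])=\D((G-e)[U])\cup\bigl\{w_{st}: w\in\D((G/e)[W\cup\{s\}])\cup\D((G/e)[W])\bigr\}.
\]
The sets $W\cup\{s\}$ and $W$ run through all sets of vertices of $G/e$, so the claim follows on taking the union over all $U\subseteq V$.
\end{proof}

\section{From permutations to chains}\label{sec:chains}

The bracketing procedure of \cite[Section 4]{rt-homology} makes sense for every permutation. Multiply linear combinations of words by concatenation, and write $[X,Y]=XY-YX$. Over $\F_2$ this is the operation denoted there by $(X\diamond Y)$.

\begin{defn}\label{def:phi}
Write a permutation $w$ of $V$ in \emph{standard cycle form}: each cycle begins with its smallest letter, and the cycles, including those of length one, are listed in increasing order of first letters. Put a star between consecutive letters of each cycle. Take the stars in decreasing order of the letter to their right, each time replacing $X\star Y$ by $[X,Y]$, where $X$ and $Y$ are the letters or completed brackets on either side. Multiply the expressions obtained from the cycles, in order. The class of this product in $C(G)$ is $\phi_G(w)$.
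\end{defn}

\begin{example}
The permutation $(1425)(3)(67)$ gives $[[1,4],[2,5]]\cdot 3\cdot[6,7]$.
\end{example}

The next lemma describes the effect of the maps of Section~\ref{sec:background} on these chains. The vanishing in part (b) is the computation of \cite[Lemma 4.3]{rt-homology}.

\begin{lem}\label{lem:phi}
Let $w$ be a permutation of $V$.
\begin{enumerate}[(a)]
\item If $e=\{s,t\}$ is the maximal edge, then $\pi\phi_G(w)=\phi_{G-e}(w)$, and $\phi_G(u_{st})=\iota\phi_{G/e}(u)$ for every permutation $u$ of $V\setminus\{t\}$.
\item If $w(v)=v$, then $\d_v\phi_G(w)=\phi_{G\setminus v}(w)$. Otherwise $\d_v\phi_G(w)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The product of brackets does not depend on the edges of the graph, which gives the first identity. Since $t$ is the largest letter, the standard cycle form of $u_{st}$ is that of $u$ with $t$ inserted after $s$, and the first bracket formed is $[s,t]$. From then on the procedure runs as it does for $u$, with $[s,t]$ in place of $s$. This substitution is $\iota$.

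(b) If $v$ is fixed, then it is a factor of the product by itself, and erasing it leaves the product for the other cycles. If $v$ is moved, then the innermost bracket containing it is $\pm[v,X]$ for some $X$. Erasing $v$ turns this bracket into $X-X=0$, and so annihilates the product.
\end{proof}

\section{The derangement basis}\label{sec:basis}

We now find a basis for all top-dimensional chains, and then pick out the homological cycles.

\begin{prop}\label{prop:chains}
The chains $\phi_G(w)$, for $w\in\P(G)$, are distinct and form a basis of $C(G)$.
\end{prop}

\begin{proof}
We induct on the number of vertices plus edges. For the empty graph, the only such chain is the empty word. If the largest vertex $t$ is isolated, then $\P(G)=\P(G\setminus t)$. In this case $\d_t$ is an isomorphism, because $t$ commutes with every letter, and it takes $\phi_G(w)$ to $\phi_{G\setminus t}(w)$. So the result follows from that for $G\setminus t$.

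Otherwise let $e=\{s,t\}$ be the maximal edge, and apply Lemmas~\ref{lem:exact} and~\ref{lem:phi}(a). By induction, the chains $\phi_G(u_{st})$ with $u\in\P(G/e)$ form a basis of $\ker\pi$, while $\pi$ takes the chains $\phi_G(w)$ with $w\in\P(G-e)$ to a basis of $C(G-e)$. The two lists together are therefore a basis of $C(G)$, without repetitions. By Lemma~\ref{lem:recursion}, the permutations that occur are exactly those in $\P(G)$.
\end{proof}

Taking $R=\F_2$ in the following statement gives \cite[Theorem 5.2]{rt-homology}.

\begin{thm}\label{thm:main}
For every nonempty finite simple ordered graph $G$, the chains $\phi_G(w)$, for $w\in\D(G)$, are distinct and form a basis of $\widetilde H_{|G|-1}(\Delta(G);R)$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:chains}, each $z\in C(G)$ has a unique expansion $z=\sum_{w\in\P(G)}c_w\,\phi_G(w)$. For a vertex $v$, Lemma~\ref{lem:phi}(b) and \eqref{eq:fixed} give
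\[
\d_v z=\sum_{w\in\P(G\setminus v)}c_w\,\phi_{G\setminus v}(w).
\]
By Proposition~\ref{prop:chains} for $G\setminus v$, this is zero if and only if $c_w=0$ for every $w$ that fixes $v$. In view of \eqref{eq:homology}, the chain $z$ is a homological cycle if and only if $c_w=0$ whenever $w$ has a fixed point, that is, whenever $w\notin\D(G)$.
\end{proof}

\section{Examples and consequences}\label{sec:examples}

We illustrate the argument on a small graph, and then use $\P(G)$ to recover two further known facts.

\subsection{A path}
Let $G$ have vertices $1,2,3$ and edges $\{1,2\}$ and $\{2,3\}$. The classes of full words are $123$, $213=231$, $132=312$, and $321$. Proposition~\ref{prop:chains} gives the following basis of $C(G)$.
\[
\begin{array}{l|l|l}
w\in\P(G)&\phi_G(w)&\text{vertices $v$ with }\d_v\phi_G(w)\neq0\\
\hline
(1)(2)(3)&123&1,2,3\\
(12)(3)&123-213&3\\
(1)(23)&123-132&1\\
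(123)&123-132-231+321&\text{none}
\end{array}
\]
The last row is the only derangement, and its chain generates the top homology.

\subsection{Lower homology}
The same basis shows that Theorem~\ref{thm:main} accounts for all of the reduced homology, as is known from \cite{jonsson-welker,rt-homotopy}.

\begin{cor}
If $G$ is nonempty and $k<|G|-1$, then $\widetilde H_k(\Delta(G);R)=0$.
\end{cor}

\begin{proof}
The augmented chain complex is $\bigoplus_{U\subseteq V}C(G[U])$. By Proposition~\ref{prop:chains}, it has a basis of chains $\phi_{G[U]}(w)$, where $w\in\P(G)$ and $U$ contains the vertices moved by $w$. By Lemma~\ref{lem:phi}(b), it splits into one subcomplex for each $w$. A derangement contributes only in the top degree, and the identity contributes the augmented chain complex of the simplex on $V$, which is acyclic. Any other $w$ contributes the chain complex of that simplex relative to the faces that omit some vertex moved by $w$. Both members of this pair are cones with apex any fixed point of $w$, so this summand is acyclic too.
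\end{proof}

\subsection{The closed form}
A nonrecursive description of $\D(G)$ is proved in \cite[Theorem 3.11]{rt-homology} and adopted as the definition in \cite{rt-frequency}. To cover that definition as well, we adapt the argument of \cite{rt-homology} to Lemma~\ref{lem:recursion}.

Write $w$ in standard cycle form, and let $r$ be a letter that is not first in its cycle. Let $\lambda_w(r)$ be the nearest smaller letter to the left of $r$. Let $\rho_w(r)$ consist of $r$ and the letters following it, stopping before the first letter smaller than $r$ or at the end of the cycle. Call $w$ \emph{$G$-valid} if $\lambda_w(r)$ has a neighbor in $\rho_w(r)$ for every such $r$. When $\lambda_w(r)$ is viewed as the parent of $r$, these permutations become the increasing $G$-connected forests of Wiseman \cite{wiseman}.

The criterion in \cite{rt-homology} also asks that the first letter $r$ of each cycle have a neighbor in that cycle. This fails if $r$ is fixed, and otherwise follows from the condition at $w(r)$. So that criterion describes the $G$-valid derangements.

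\begin{prop}
The set $\P(G)$ consists of the $G$-valid permutations. Hence $\D(G)$ consists of the $G$-valid derangements.
\end{prop}

\begin{proof}
The empty graph is trivial, so it suffices to check the recursion of Lemma~\ref{lem:recursion}. If the largest vertex $t$ is moved, the condition at $t$ says that $w^{-1}(t)$ is adjacent to $t$. Thus an isolated $t$ must be fixed, and then $G$ and $G\setminus t$ have the same valid permutations. Otherwise let $e=\{s,t\}$ be the maximal edge.

A $(G-e)$-valid permutation $w$ is $G$-valid and has $w(s)\ne t$. Conversely, suppose that $w$ is $G$-valid and $w(s)\neq t$, so that $t$ is fixed or $w^{-1}(t)<s$. The edge $e$ can be used at $r$ only if $\lambda_w(r)=s$ and $t\in\rho_w(r)$, which would force $t$ to be moved and $w^{-1}(t)\ge s$. Hence $w$ is $(G-e)$-valid.

It remains to show that $w=u_{st}$ is $G$-valid if and only if $u$ is $(G/e)$-valid. The condition at $t$ holds. For the other letters $r$, we have $\lambda_w(r)=\lambda_u(r)$, and $\rho_w(r)$ is $\rho_u(r)$ with $t$ adjoined when $s\in\rho_u(r)$. If $\lambda_u(r)\neq s$, the two conditions at $r$ agree by the definition of $G/e$. If $\lambda_u(r)=s$, they agree because the letters of $\rho_u(r)$ exceed $s$, and so are not adjacent to $t$.
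\end{proof}

\end{document}
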